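\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\St}{\mathrm S}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\vp}{\mathsf p}
\newcommand{\vq}{\mathsf q}
\newcommand{\e}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
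\newtheorem{corol}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The optimal nonlinear smallness condition]{The optimal nonlinear smallness condition for the Navier-Stokes equations in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chemin and Gallagher proved that a datum $u_0$ generates a global solution of the Navier-Stokes equations if the nonlinear term of its heat flow is smaller than $C^{-1}\exp(-C\|u_0\|^4_{\dot B^{-1}_{\infty,2}})$. We replace the fourth power by $\sum_j\min(a_j,a_j^2)$, where $a_j=2^{-j}\|\Delta_ju_0\|_{L^\infty}$. This exponent is linear in the Reynolds number of each large block. We then show that it is optimal for every prescribed list of block sizes: if the constant in the exponential is small, the solutions approximate every Navier-Stokes flow. In the same sense, no criterion of this kind holds in $BMO^{-1}$, nor in $\dot B^{-1}_{\infty,q}$ for $q>2$. Combined with the recent forced blow-up theorem, this gives singularities with an arbitrarily small smooth force. No force is needed if a backward discretely self-similar solution exists.
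\end{abstract}

\maketitle

\section{Introduction}

\subsection{Large data and nonlinear smallness}
This paper concerns the system
\[
(NS)\quad\left\{\begin{array}{c}
\partial_tu-\Delta u+u\cdot\nabla u=-\nabla p+f\\
\dive u=0,\qquad u_{|t=0}=u_0
\end{array}\right.
\]
in $\R^3$. The force $f$ is zero unless it is mentioned. Solutions are global when the datum is small in a critical space, from $\dot H^{\frac12}$ (Fujita and Kato \cite{FK}) up to $BMO^{-1}$ (Koch and Tataru \cite{KT}). Following their work on the torus \cite{CG1}, Chemin and Gallagher showed in \cite[Theorem 1]{CG} that smallness may be required of the nonlinear term instead. Their condition for $u_0\in\dot H^{\frac12}$ reads
\begin{equation}\label{CG}
\cN(u_0):=\bigl\|\PP\bigl(\St(t)u_0\cdot\nabla\St(t)u_0\bigr)\bigr\|_E\le C^{-1}\exp\bigl(-C\|u_0\|_{\dot B^{-1}_{\infty,2}}^4\bigr).
\end{equation}
Here $\St(t)=e^{t\Delta}$, $\PP$ is the Leray projector, and the critical space $E$ is recalled below.

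Condition \eqref{CG} holds for some data which are large in every critical space, such as the oscillating fields of \cite{CG} and the localized Beltrami fields of Ciampa and Luc\`a \cite{CL}. Li, Yu and Yin \cite{LYY} obtained a related criterion with the exponent $\|u_0\|^2_{\dot B^{-1}_{\infty,2}}+\|u_0\|_{\dot B^{-1}_{\infty,1}}$, estimating the nonlinear term in $L^1(\R^+;\dot B^{-1+3/p}_{p,1})$ with $3<p<6$. For a datum with one frequency and Reynolds number $A$, these results require a nonlinear term of size $e^{-CA^4}$ and $e^{-CA^2}$ respectively. We shall see that $e^{-CA}$ is enough.

In the opposite direction, Bourgain and Pavlovi\'c \cite{BP} used the transfer from high to low frequencies to prove norm inflation in $\dot B^{-1}_{\infty,\infty}$. For $\dot B^{-1}_{\infty,q}$ with $q>2$, see \cite{Ge,Yo,CLY}. By iterating this transfer, Coiculescu and Palasek \cite{CP} proved non-uniqueness for large data in $BMO^{-1}$. Palasek \cite{Pa} then showed that periodic data bounded in $B^{-1}_{\infty,1}$ can generate arbitrarily large shear flows, and suggested that other flows could be reached as well. The nonlinear term of his data is not small, so this does not tell how far \eqref{CG} can be relaxed.

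Our purpose is to determine, up to constants, the best right-hand side in \eqref{CG} that can be expressed through the sizes of the dyadic blocks of $u_0$, regardless of where these blocks are located.

\subsection{Definitions}
Let $\widehat\varphi$ be smooth and radial, equal to $1$ for $|\xi|\le\frac54$ and to $0$ for $|\xi|\ge\frac32$. Let $\Delta_j$ be the multiplier with symbol $\widehat\varphi(2^{-j}\xi)-\widehat\varphi(2^{1-j}\xi)$. The number $a_j(u)=2^{-j}\|\Delta_ju\|_{L^\infty}$ is the Reynolds number of $u$ at scale $2^{-j}$, and $\|u\|_{\dot B^{-1}_{\infty,q}}=\|(a_j(u))\|_{\ell^q}$. The norms of \cite{CG} and \cite{KT} are
\begin{align*}
\|f\|_E&=\sum_{j\in\Z}2^{-j}\Bigl(\|\Delta_jf\|_{L^1(\R^+;L^\infty)}+\|t^{\frac12}\Delta_jf\|_{L^2(\R^+;L^\infty)}\Bigr),\\
\|v\|_X&=\sup_{t>0}t^{\frac12}\|v(t)\|_{L^\infty}+\sup_{x,r}\Bigl(r^{-3}\int_0^{r^2}\!\!\int_{B(x,r)}|v|^2\Bigr)^{\frac12},
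\end{align*}
and $\|u\|_{BMO^{-1}}=\|\St(t)u\|_X$.

\begin{defi}
We set
\[
\cR(u)=\sum_{j\in\Z}\min\bigl(a_j(u),a_j(u)^2\bigr).
\]
A \emph{wave} of frequency $\lam=2^j$ and amplitude $a$ is a divergence free Schwartz field $h$, with spectrum in $\{\frac34\lam\le|\xi|\le\frac54\lam\}$, such that $\|h\|_{L^\infty}\le a\lam$.
\end{defi}
For such a wave, $a_j(h)\le a$ and all the other blocks vanish.

Let $L^6_\sigma$ be the space of divergence free fields in $L^6$. We use the classical local theory in this subcritical space (see \cite{LR}). Each $u_0\in L^6_\sigma$ generates a maximal mild solution $t\mapsto\NS_tu_0$. Its life span $T^*(u_0)$ is lower semicontinuous, and is bounded below in terms of $\|u_0\|_{L^6}$. The flow is continuous in $(t,u_0)$ and smooth in $u_0$. For $t>0$ it is continuous with values in every $W^{m,6}$.

\begin{defi}\label{universal}
A set $\cD$ of divergence free Schwartz fields is \emph{universal} if the following holds. Let $\cP$ be a closed ball of $\R^d$, $d\ge0$, and let $w_0:\cP\to L^6_\sigma$ be continuous. Let $0<T<\min_sT^*(w_0(s))$ and $\e_0>0$. Then there is a continuous map $u_0:\cP\to L^6_\sigma$, with values in $\cD$, such that
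\begin{equation}\label{target}
T^*(u_0(s))>T\quad\text{and}\quad\|\NS_Tu_0(s)-\NS_Tw_0(s)\|_{L^6}<\e_0\quad\text{for all }s\in\cP.
\end{equation}
\end{defi}
Since $T$ may be small, every solution is then a limit of solutions with data in $\cD$, with all space derivatives and locally uniformly on $]0,T^*[$. In particular $\|u(1)\|_{L^\infty}$ admits no bound for data in a universal set. To see this, approximate the solution $Ae^{-t}w_0$, where $w_0\in L^6$ is a nonzero field with $\curl w_0=w_0$ and $A$ is large.

\subsection{Statement of the results}
\subsubsection{Global existence}

\begin{theo}\label{global}
There is a constant $C_0$ with the following property. Let $u_0\in\dot H^{\frac12}$ be divergence free, let $f\in C^\infty_c(]0,\infty[\times\R^3)$ (for instance $f=0$), and assume that
\begin{equation}\label{new}
\cN(u_0)+\|f\|_E\le C_0^{-1}\exp\bigl(-C_0\cR(u_0)\bigr).
\end{equation}
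Then $(NS)$ has a unique solution in $C_b(\R^+;\dot H^{\frac12})\cap L^2(\R^+;\dot H^{\frac32})$, and $\|u-\St(t)u_0\|_X\le1$.
\end{theo}

\noindent{\bf Remarks}
\begin{itemize}
\item We have $\cR(u_0)\le\|u_0\|^q_{\dot B^{-1}_{\infty,q}}$ for every $q\in[1,2]$. Thus the exponent in \eqref{CG} may be replaced by $\|u_0\|^2_{\dot B^{-1}_{\infty,2}}$, or by the first power $\|u_0\|_{\dot B^{-1}_{\infty,1}}$.
\item Give the example of \cite[Theorem 2]{CG} the amplitude $A$ in place of $|\log\e|^{1/5}$. The estimates of \cite[Section 3]{CG} give $\cR\le CA$ and $\cN\le C\e^{\alpha/3}A^2$. So $A=c|\log\e|$ is now allowed.
\item Proposition \ref{general} below is more general. It allows data in $BMO^{-1}$, disregards a part of the datum which is small in that space, and measures only the Duhamel term, in $X$.
\end{itemize}

\subsubsection{Optimality}
The exponent $\cR$ is sharp for every list of Reynolds numbers.

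\begin{theo}\label{sharp}
There are constants $c,C>0$ with the following property. Let $a_1,\dots,a_N$ be positive numbers such that $R:=\sum_{k=1}^N\min(a_k,a_k^2)\ge C$, and set $a_0=e^{-cR}$. Consider the sums $u_0=h_0+\dots+h_N$ of waves with amplitudes $a_0,\dots,a_N$ and arbitrary frequencies $\lam_0>\dots>\lam_N$. Those which satisfy
\[
\cN(u_0)\le e^{-cR}
\]
form a universal set.
\end{theo}
All these data satisfy $\cR(u_0)\le R+1$. So with a large constant in the exponential the solution stays near the heat flow, and with a small one it can be close to any solution at all.

One might hope for a version of \eqref{CG} with some function of the $BMO^{-1}$ norm on the right. The next result shows that such a condition gives no control of the solution.

\begin{theo}\label{bmo}
There is a constant $C$ such that, for all $q\in\,]2,\infty]$ and $\eta>0$, the divergence free Schwartz fields satisfying
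\[
\|u_0\|_{BMO^{-1}}\le C\quad\text{and}\quad\|u_0\|_{\dot B^{-1}_{\infty,q}}+\cN(u_0)\le\eta
\]
form a universal set.
\end{theo}

Theorems \ref{global}--\ref{bmo} use no information on singular solutions. To pass from universality to blow-up we need one such solution. The following theorem is due to OpenAI \cite{OAI}. We quote it from the preprint of Lei and Ren \cite[Corollary 1.3]{LeiRen}.

\medskip
\noindent(B) {\sl There is a smooth solution $(w,p)$ of $(NS)$ on $[0,1[\times\R^3$, supported in a fixed compact subset of $\R^3$, with a force in $C_c^\infty(]0,\infty[\times\R^3)$, such that $\|w(t)\|_{L^\infty}\to\infty$ as $t\to1$.}
\medskip

For the unforced system we consider the following hypothesis.

\medskip
\noindent(H) {\sl For some $\ell\in\,]0,1[$ and some orthogonal matrix $O$, the map $\cM$ defined by $(\cM v)(x)=\ell\,O^{-1}(\NS_{1-\ell^2}v)(\ell Ox)$ has a nonzero fixed point in $L^6_\sigma$.}
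\medskip

It holds if there is a nonzero backward discretely self-similar mild solution bounded by $C(|x|+\sqrt{-t})^{-1}$. According to \cite[Section 1.3]{LeiRen}, Alp\"oge and Buckmaster have announced blow-up through a backward discretely self-similar profile. We have not checked that work, and (H) remains an assumption here.

\begin{theo}\label{blowup}
Let $\cD$ be a universal set.

{\rm(a)} For every $\e>0$ there are $u_0\in\cD$ and $f\in C_c^\infty(]0,\infty[\times\R^3)$, with $\|f\|_E+\|f\|_{L^\infty}\le\e$, for which the solution of $(NS)$ blows up in finite time.

{\rm(b)} If {\rm(H)} holds, there is $u_0\in\cD$ for which the solution with $f=0$ blows up in finite time.
\end{theo}
Part (a) relies on (B). We do not claim unforced blow-up without (H).

Let us spell out the consequence in the Besov scale. Let $\e_q(A)$ be the largest $\e\ge0$ such that all $(u_0,f)$ as in Theorem \ref{global}, with $\|u_0\|_{\dot B^{-1}_{\infty,q}}\le A$ and $\cN(u_0)+\|f\|_E<\e$ in place of \eqref{new}, generate a global solution.

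\begin{corol}
If $1\le q\le2$ and $A\ge C$, then
\[
e^{-CA^q}\le\e_q(A)\le e^{-cA^q}.
\]
If $q>2$, then $\e_q(A)=0$ for all $A>0$. The analogous threshold for $BMO^{-1}$ vanishes for $A\ge C$. Under {\rm(H)}, the same statements hold when only $f=0$ is allowed.
\end{corol}
The lower bound is Theorem \ref{global}. The upper bound follows from Theorems \ref{sharp} and \ref{blowup}, with $a_1=\dots=a_N=1$ and $N=\lfloor A^q\rfloor-1$. The other assertions follow from Theorems \ref{bmo} and \ref{blowup}.

Theorem \ref{global} is proved in Section \ref{sglobal}. Section \ref{stools} studies oscillating data, Section \ref{ssharp} proves Theorems \ref{sharp} and \ref{bmo}, and Section \ref{sblow} proves Theorem \ref{blowup}.

In the construction, the wave $h_0$ contains a very small encoded copy of the target flow. The other waves contribute almost nothing to $\cN$, but each amplifies this signal and passes it to a lower frequency. Weak waves do so through a complex Riesz product, a device of Salem and Zygmund \cite{SZ}. Strong waves do so through the instability of the Kolmogorov flow, which goes back to Meshalkin and Sinai \cite{MS}; see also \cite{Va}. We need a nonlinear version of it for a decaying flow. Once the signal is of order one, we use the repeated squaring of \cite{Pa} and a rank one decomposition familiar from convex integration. The control of the $BMO^{-1}$ norm by nested sparse supports is an idea of \cite{CP}.

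\section{Proof of Theorem \ref{global}}\label{sglobal}

\subsection{Main steps of the proof}
Set $u_F=\St(t)u_0$ and
\[
\cQ(v,w)=-\int_0^t\St(t-t')\PP\dive(v\otimes w)\,dt',\qquad Lv=\cQ(u_F,v)+\cQ(v,u_F).
\]
By \cite{KT} and \cite[Lemma 2.2]{CG}, there is $C_1\ge1$ such that
\begin{equation}\label{KT}
\|\cQ(v,w)\|_X\le C_1\|v\|_X\|w\|_X,\qquad\Bigl\|\int_0^t\St(t-t')\PP f\,dt'\Bigr\|_X\le C_1\|f\|_E .
\end{equation}
The field $u=u_F+v$ is a mild solution if and only if
\begin{equation}\label{fixed}
v=g+Lv+\cQ(v,v),\qquad g:=\cQ(u_F,u_F)+\int_0^t\St(t-t')\PP f\,dt'.
\end{equation}
For a small absolute constant $c_0$, fixed below, let
\[
\cR_*(u_0)=\inf\bigl\{\cR(u_0-h):\|h\|_{BMO^{-1}}\le c_0\bigr\}\le\cR(u_0).
\]

\begin{prop}\label{general}
There is a constant $C$ with the following property. Let $u_0\in BMO^{-1}$ be divergence free, with $\cR_*(u_0)<\infty$. If $\|g\|_X\le C^{-1}\exp(-C\cR_*(u_0))$, then \eqref{fixed} has a solution with $\|v\|_X\le1/(4C_1)$.
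\end{prop}

\noindent{\bf Remark.} If $3<p<\infty$ and $1\le q<\infty$, then $\cR_*(u_0)\le C_{p,q}\|u_0\|^q_{\dot B^{-1+3/p}_{p,q}}$. Indeed, since $\dot B^{-1+3/p}_{p,\infty}\subset BMO^{-1}$, one may put into $h$ all the blocks for which $2^{j(-1+3/p)}\|\Delta_ju_0\|_{L^p}$ is below a small constant.

\medskip
The proposition rests on the following linear estimate.

\begin{lemma}\label{resolvent}
The operator $\Id-L$ is invertible on $X$, and its inverse has norm at most $\Lambda:=\exp\bigl(C(1+\cR_*(u_0))\bigr)$.
\end{lemma}

\noindent{\bf End of the proof of Theorem \ref{global}.} If $\|g\|_X\le1/(8C_1\Lambda^2)$, the map $v\mapsto(\Id-L)^{-1}(g+\cQ(v,v))$ is a contraction of the ball of radius $1/(4C_1\Lambda)$ in $X$. This proves Proposition \ref{general}. By \eqref{KT}, it applies under \eqref{new}.

Let $\bar u$ be the maximal Fujita-Kato solution. It lies in $L^4(]0,T[;L^6)$ for small $T$, and $t^{\frac12}\|\bar u(t)\|_{L^\infty}\to0$ as $t\to0$. By H\"older's inequality, $\|\mathbf 1_{]0,T[}\bar u\|_X\to0$ as $T\to0$. The same is true of $u_F$. The identity $\bar u-u=\cQ(\bar u-u,\bar u)+\cQ(u,\bar u-u)$ and \eqref{KT} then give $\bar u=u$ for small times. Equality persists, because both are bounded mild solutions away from $t=0$. So $t^{\frac12}\|\bar u(t)\|_{L^\infty}$ is bounded, and $\bar u$ is global by Serrin's criterion. By \cite{GIP}, applied once the force has stopped, a global Fujita-Kato solution belongs to $C_b(\R^+;\dot H^{\frac12})\cap L^2(\R^+;\dot H^{\frac32})$.\hfill$\square$

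\subsection{The estimate on one dyadic time interval}
For an interval $J$, let $L_J=\mathbf 1_JL\mathbf 1_J$, acting on $\mathbf 1_JX$. Treating $L_J$ as a perturbation of the heat equation would cost $e^{CA^2}$ in the next lemma. We keep the transport term on the left-hand side instead, as in the classical Lipschitz estimates for the Euler equations.

\begin{lemma}\label{oneblock}
Let $J=\,]T,4T]$ and $A\ge1$. Assume that $t^{\frac{k+1}2}\|\nabla^ku_F(t)\|_{L^\infty}\le A$ on $J$ for $k=0,1,2$. Then $\|(\Id-L_J)^{-1}\|\le e^{CA}$.
\end{lemma}

\begin{proof}
By scaling, $T=1$. The norm of $\mathbf 1_JX$ is then equivalent to that of $L^\infty(J\times\R^3)$. On this space $L_J$ is a Volterra operator with kernel bounded by $CA(t-t')^{-\frac12}$. So $v=g+L_Jv$ has a unique solution for each $g$.

For $t\le3$, the operator $\St(t)\PP\dive$ maps $L^\infty$ to $C^{\frac34}$, and $C^{\frac34}$ to $C^{\frac32}$, with norm at most $Ct^{-\frac78}$. Write
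\[
v=g+L_Jg+g_2+z,\qquad g_2=L_J^2g,\qquad z=L_J^3v=L_J(g_2+z).
\]
Then $\|g_2\|_{L^\infty(C^{3/2})}\le CA^2\|g\|_{L^\infty}$. The field $z$ is divergence free, belongs to $L^\infty(C^{\frac32})$, vanishes at $t=1$, and solves
\[
\partial_tz-\Delta z+u_F\cdot\nabla z=-z\cdot\nabla u_F+2\nabla\Delta^{-1}\partial_i\partial_j(u_F^iz^j)-\PP\dive(u_F\otimes g_2+g_2\otimes u_F).
\]
At low frequencies, $\nabla\Delta^{-1}\partial_i\partial_j$ and $\PP\dive$ have integrable kernels. At high frequencies we use the identity $\partial_i\partial_j(u_F^iz^j)=\dive(z\cdot\nabla u_F)$, and the boundedness of multipliers of order zero on $C^{\frac12}$. The right-hand side is therefore bounded in $C^{\frac12}$ by
\[
CA\|z(t)\|_{C^{1/2}}+CA^3\|g\|_{L^\infty}.
\]
By the maximum principle, the propagator of $\partial_t-\Delta+u_F\cdot\nabla$ from $t'$ to $t$ has norm at most $Ce^{CA(t-t')}$ on $L^\infty$ and on $W^{1,\infty}$. By interpolation the same holds on $C^{\frac12}$. Gronwall's lemma gives $\|z\|_{L^\infty(C^{1/2})}\le e^{CA}\|g\|_{L^\infty}$, and the lemma follows.
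\end{proof}

\subsection{Proof of Lemma \ref{resolvent}}
Let $\|h\|_{BMO^{-1}}\le c_0$, with $R=\cR(u_0-h)$ finite. Set
\[
a_j=a_j(u_0-h),\qquad b_m=\sum_j2^{-|j-m|}a_j,\qquad I_m=\,]4^{-m},4^{1-m}].
\]
Apply Young's inequality in $\ell^1$ to the $a_j>1$, and in $\ell^2$ to the others. This gives
\begin{equation}\label{bm}
\sum_m\min(b_m,b_m^2)\le CR.
\end{equation}
Since $\|\nabla^k\St(t)\Delta_jw\|_{L^\infty}\le C2^{jk}e^{-c4^jt}\|\Delta_jw\|_{L^\infty}$, we have
\[
t^{\frac{k+1}2}\|\nabla^k\St(t)(u_0-h)\|_{L^\infty}\le Cb_m\qquad(t\in I_m,\ k\le2).
\]
The same quantities for $h$ are at most $Cc_0$. The second part of the norm of $X$ is controlled by the norm of $L^2(L^\infty)$. So if $J$ is a union of intervals $I_m$,
\begin{equation}\label{slice}
\|\mathbf 1_Ju_F\|_X\le Cc_0+C\Bigl(\sum_{I_m\subset J}b_m^2\Bigr)^{\frac12}.
\end{equation}
Fix $c_0\le1$ so that the right-hand side is at most $1/(4C_1)$ whenever the sum is at most $2c_0^2$. Such an interval $J$ is called weak. It satisfies $\|(\Id-L_J)^{-1}\|\le2$.

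Call $I_m$ strong if $b_m>c_0$. By \eqref{bm}, the sum of $1+b_m$ over the strong intervals is at most $CR$. Each component of their complement can be cut into weak intervals, all but one of which have $\sum b_m^2\ge c_0^2$. We obtain a partition of $]0,\infty[$ into consecutive intervals $J_1,\dots,J_n$, each weak or strong, with $n\le C(1+R)$.

As $\mathbf 1_{J_k}L\mathbf 1_{J_l}=0$ for $l>k$, the equation $v=g+Lv$ is triangular. Its unique solution is $v=g_n$, where $g_0=g$ and
\[
g_k=g_{k-1}+L(\Id-L_{J_k})^{-1}\mathbf 1_{J_k}g_{k-1}.
\]
By \eqref{KT},
\[
\|g_k\|_X\le\Bigl(1+2C_1\|\mathbf 1_{J_k}u_F\|_X\|(\Id-L_{J_k})^{-1}\|\Bigr)\|g_{k-1}\|_X.
\]
The factor is at most $2$ for a weak interval. For a strong interval $I_m$ it is at most $e^{C(1+b_m)}$, by \eqref{slice} and Lemma \ref{oneblock}. The product of the factors is thus at most $e^{C(1+R)}$. It remains to take the infimum over $h$.\hfill$\square$

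\section{Oscillating data}\label{stools}

\subsection{Notation}
In this section and the next we fix $\cP,w_0,T,\e_0$ as in Definition \ref{universal}. We denote by $\cO$ the nonempty open subset of $C(\cP;L^6_\sigma)$ defined by \eqref{target}. Test functions, profiles and waves may depend smoothly on $s\in\cP$. This variable is omitted: supports are taken uniformly in $s$, and norms, as well as $\cN$, include a supremum over $s$. Frequencies, orthonormal frames and constant matrices never depend on $s$. The parameter $\lam$ tends to infinity along powers of $2$.

A \emph{stress} is a test function on $\R^3$ with values in the symmetric matrices. A pair $(v,F)$, where $v$ is a finite sum of waves and $F$ is a stress, is \emph{good} if
\[
v-\PP\dive F\in\cO.
\]
The fields $\PP\dive F$ are dense in $L^6_\sigma$. Indeed, if $z\in L^{\frac65}$ annihilates them, the symmetric gradient of $\PP z$ vanishes, so $\PP z=0$. With a partition of unity on $\cP$, this shows that
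\begin{equation}\label{start}
\text{there is a good pair of the form }(0,F).
\end{equation}
Our aim is to turn it, step by step, into a good pair $(u_0,0)$.

A \emph{profile} is a smooth function $K(x,y)$, compactly supported in $x\in\R^3$ and periodic in $y\in\R^3$ for some lattice. We write $\av K$ for its mean in $y$, and $K^\lam(x)=K(x,\lam x)$. If a family $H_\lam$ is bounded in $L^2\cap L^\infty$ and $\|\nabla H_\lam\|_{L^\infty}\le C\lam$, Bernstein's inequalities give
\begin{equation}\label{blocks}
\|\Delta_jH_\lam\|_{L^\infty}\le C\min(2^{\frac{3j}2},1,\lam2^{-j}).
\end{equation}
If $\av K=0$, then $K=\dive_yK_1$ for a profile $K_1$, so that $\lam K^\lam=\dive(K_1^\lam)-(\dive_xK_1)^\lam$. Hence
\begin{equation}\label{weak}
\av K=0\quad\Longrightarrow\quad K^\lam\to0\ \text{ in }W^{-1,6}\text{ and in }\dot B^{-1}_{\infty,1}.
\end{equation}

A vector profile $U$ is \emph{steady} if it is a finite sum $\sum_{|k|=1}c_k(x)e^{ik\cdot y}$, is real, and satisfies $\dive_yU=0$ and $\PP_y\dive_y(U\otimes U)=0$. Fix a radial $\Theta\in C_c^\infty(\{\frac34<|\xi|<\frac54\})$ equal to $1$ on the unit sphere. To $U$ we associate the wave
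\[
h_\lam=\PP\,\Theta(D/\lam)(\lam U^\lam).
\]
Let $G$ be a symmetric matrix profile with the same periods as $U$. Consider the periodic problem, in which $x$ is a parameter,
\begin{equation}\label{cell}
\partial_\tau V-\Delta_yV+\PP_y\dive_y(V\otimes V)=0,\qquad V_{|\tau=0}=U-\PP_y\dive_yG.
\end{equation}
We call $(U,G)$ \emph{admissible} if $V$ is global, smooth in all variables, and decays exponentially in $\tau$ together with each derivative. We then define the stress
\[
\cT(U,G)=\av G+\int_0^\infty\av{V\otimes V}\,d\tau.
\]
In all our applications, locally in $x$, either $V=e^{-\tau}V_{|\tau=0}$ or $V$ is a two dimensional flow with zero mean. In the second case, admissibility follows from the classical global regularity and decay of periodic planar flows and of their linearizations.

\subsection{The initial layer}

\begin{prop}\label{layer}
Let $(U,G)$ be admissible and let $v$ be a finite sum of waves.

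{\rm(i)} We have $|h_\lam|\le\lam|U^\lam|+O(1)$ and
\[
\limsup_{\lam\to\infty}\cN(v+h_\lam)\le\cN(v)+\|\PP\dive\av{U\otimes U}\|_{\dot B^{-1}_{\infty,1}}.
\]

{\rm(ii)} If $(v,\cT(U,G))$ is good, then $(v+h_\lam,G^\lam)$ is good for all large $\lam$.
\end{prop}

\begin{proof}
Constants in this proof depend on $U,G,v$, but not on $\lam$ or $s$. We write $\tau=\lam^2t$.

(i) The symbol $\PP(\xi)\Theta(\xi)e^{-\tau|\xi|^2}$ has Lipschitz constant at most $Ce^{-\tau/2}$. At $\xi=k$ it maps $c_k$ to $e^{-\tau}c_k$. Therefore
\[
\St(t)h_\lam=\lam e^{-\tau}U^\lam+e^{-\tau/2}\rho_\lam(t),\qquad|\widehat\rho_\lam(t,\xi)|\le C\sum_k|\xi-\lam k|\,|\widehat c_k(\xi-\lam k)|.
\]
So $\rho_\lam$ is bounded in $L^2\cap L^\infty$, with gradient $O(\lam)$. This gives the bound on $h_\lam$, and also
\[
\bigl(\St(t)(v+h_\lam)\bigr)^{\otimes2}=(\St(t)v)^{\otimes2}+\lam^2e^{-2\tau}(U\otimes U)^\lam+\lam e^{-\tau/2}H_\lam(t),
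\]
where $H_\lam(t)$ satisfies \eqref{blocks} uniformly in $t$. Apply $\PP\dive$. The last term contributes $O(\lam^{-1}\log\lam)$ in $E$. The middle term contributes $\frac34\|\PP\dive(U\otimes U)^\lam\|_{\dot B^{-1}_{\infty,1}}$. As $U$ is steady, there is a scalar profile $\varpi$ of zero mean such that $K=U\otimes U-\av{U\otimes U}+\varpi\,\Id$ satisfies $\dive_yK=0$. Then
\[
\PP\dive(U\otimes U)^\lam=\PP\dive\av{U\otimes U}+\PP(\dive_xK)^\lam,
\]
and \eqref{weak} completes the proof of (i).

(ii) Let $u$ be the solution with datum $v+h_\lam-\PP\dive G^\lam$. Define
\[
W(t)=-\curl\bigl[(\curl_y\Delta_y^{-1}V(\tau))^\lam\bigr]=\lam V(\tau)^\lam+O(e^{-c\tau}).
\]
This field is divergence free and has fixed compact support. When it is inserted in $(NS)$, with $\lam^2$ times the pressure of \eqref{cell}, the terms of order $\lam^3$ cancel. The residual is $O(\lam^2e^{-c\tau})$ in $L^6$.

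Write $\dive_yG=\PP_y\dive_yG+\nabla_y\varpi_1$. Then
\[
\dive G^\lam=\lam(\PP_y\dive_yG)^\lam+\nabla(\varpi_1^\lam)+O(1).
\]
So $r=u-W$ is $O(1)$ in $L^6$ at $t=0$. Duhamel's formula gives
\[
\|r(t)\|_{L^6}\le C+C\int_0^t\frac{\lam e^{-c\lam^2t'}}{(t-t')^{\frac12}}\|r(t')\|_{L^6}\,dt'+C\int_0^t\frac{\|r(t')\|_{L^6}^2}{(t-t')^{\frac34}}\,dt'.
\]
As long as $t\le\lam^{-1}$ and $\|r\|_{L^6}\le\lam^{\frac18}$, the last term is bounded. H\"older's inequality then yields
\[
\|r(t)\|_{L^6}^3\le C+C\int_0^t\lam^2e^{-c\lam^2t'}\|r(t')\|^3_{L^6}\,dt'.
\]
By Gronwall's lemma and continuity, for large $\lam$ the solution exists on $[0,\lam^{-1}]$, and $r=O(1)$ in $L^6$ there. In particular $u(\lam^{-1})$ is bounded in $L^6$.

To find its limit, we write
\[
u(\lam^{-1})=u(0)+\Delta\int_0^{1/\lam}u\,dt-\PP\dive\int_0^{1/\lam}u\otimes u\,dt.
\]
The first integral is $O(\lam^{-1})$ in $L^6$. The second equals $(\int_0^\infty V\otimes V\,d\tau)^\lam+O(\lam^{-1})$ in $L^3$, which embeds in $W^{-1,6}$. Moreover $h_\lam=O(\lam^{-1})$ in $W^{-2,6}$. By \eqref{weak},
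\begin{equation}\label{limit}
u(\lam^{-1})\longrightarrow v-\PP\dive\cT(U,G)\quad\text{in }W^{-2,6},\text{ uniformly in }s.
\end{equation}

Now let $z_n$ be any bounded sequence of $L^6_\sigma$ which tends to $z$ in $W^{-2,6}$. The solutions are uniformly bounded in $L^6$ on a common interval $[0,t_0]$, and $\St(t)z_n\to\St(t)z$ in $L^6$ for $t>0$. By Fatou's lemma, the bounded function $d(t)=\limsup_n\|\NS_tz_n-\NS_tz\|_{L^6}$ satisfies
\[
d(t)\le C\int_0^t(t-t')^{-\frac34}d(t')\,dt'\qquad(0<t\le t_0).
\]
So it vanishes on $]0,t_0]$. By continuity of the flow, $\NS_{t_n}z_n\to\NS_Tz$ in $L^6$ whenever $t_n\to T\in\,]0,T^*(z)[$. Apply this to \eqref{limit} along arbitrary sequences $\lam_n\to\infty$ and $s_n\to s$, with $t_n=T-\lam_n^{-1}$. Since $\cP$ is compact, (ii) follows.
\end{proof}

\subsection{Waves which do not contribute to the nonlinear term}
By Proposition \ref{layer}, a steady profile adds almost nothing to $\cN$ if $\PP\dive\av{U\otimes U}=0$. A plain cut-off of a periodic flow does not in general have this property, so we correct it away from the region of interest. In any orthonormal frame, let $\nabla^\perp=(-\partial_2,\partial_1,0)$ and
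\[
\vp=(1,0,0),\qquad\vq=\tfrac15(4,-3,0).
\]

\begin{lemma}\label{silent}
There is a constant $C_2$ with the following property. Let $\psi^0(y)$ be a real trigonometric polynomial with frequencies in $\{\pm\vp,\pm\vq\}$, and let $\Omega$ be a ball. There is a steady profile $U$, equal to $\nabla_y^\perp\psi^0$ for $x\in\Omega$, such that $|U|\le C_2\|\psi^0\|_{L^\infty}$ and
\[
\PP\dive\bigl(\chi(x_3)^2\av{U\otimes U}\bigr)=0\quad\text{for every }\chi\in C^\infty(\R).
\]
\end{lemma}

\begin{proof}
We may assume that $\Omega$ is the unit ball and that $\|\psi^0\|_{L^\infty}=1$. The horizontal matrix $F^0=\av{\nabla^\perp\psi^0\otimes\nabla^\perp\psi^0}$ equals $(\nabla^\perp\otimes\nabla^\perp)\Pi$ for a quadratic form $\Pi(x_1,x_2)$. Take cut-offs $\chi_1,\chi_2$ with values in $[0,1]$. The first equals $1$ on $\{|x|\le3\}$ and is supported in $\{|x|\le4\}$. The second equals $1$ on $\{2\le|x|\le5\}$ and is supported in $\{1\le|x|\le6\}$. The horizontal matrix
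\[
H=(\nabla^\perp\otimes\nabla^\perp)(\chi_1\Pi)-\chi_1^2F^0
\]
is bounded by an absolute constant, and is supported where $\chi_2=1$.

Let $d_1,d_2,d_3$ be the vectors $(0,1,0)$ and $\frac1{13}(12,\pm5,0)$. The matrices $d_m^\perp\otimes d_m^\perp$ form a basis of the horizontal symmetric matrices, in which the horizontal identity $\Id_h$ has positive coordinates. So for a large absolute constant $\Gamma$,
\[
\Gamma\,\Id_h+H=\frac12\sum_mc_m(x)^2\,d_m^\perp\otimes d_m^\perp
\]
with smooth positive bounded $c_m$, and this matrix has trace at least $\Gamma$. Set
\[
\psi=\chi_1\psi^0+\chi_2\sum_mc_m\cos(d_m\cdot y).
\]
The frequencies are distinct, so
\[
\av{\nabla_y^\perp\psi\otimes\nabla_y^\perp\psi}=(\nabla^\perp\otimes\nabla^\perp)(\chi_1\Pi)+\Gamma\chi_2^2\,\Id_h.
\]
The trace of this matrix is $\av{\psi^2}$. It is positive for $|x|\le5$, at least $\Gamma\chi_2^2$ everywhere, and equal to $2\Gamma\chi_2^2$ for $|x|\ge4$. Define $\gamma=\chi_2(\Gamma/\av{\psi^2})^{\frac12}$ for $|x|\le5$, and $\gamma=2^{-\frac12}$ for $|x|\ge4$. This is a smooth function with values in $[0,1]$. Let
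\[
U=\nabla_y^\perp\psi+\gamma\psi\,e_3.
\]
This profile is steady, because $\Delta_y\psi=-\psi$, $\partial_{y_3}\psi=0$ and $\nabla_y^\perp\psi\cdot\nabla_y\psi=0$. As $\av{\psi\nabla_y^\perp\psi}=0$,
\[
\av{U\otimes U}=(\nabla^\perp\otimes\nabla^\perp)(\chi_1\Pi)+\Gamma\chi_2^2\,\Id.
\]
After multiplication by a function of $x_3$, the first term is still divergence free and the second is still scalar.
\end{proof}

\subsection{Saturated classes of stresses}
We now collect the steps which add no wave to the datum.

\begin{defi}
A set $\cA$ of stresses is \emph{saturated} if it has the following two properties.
\begin{itemize}
\item[(S1)] If $F_n\in\cA$ and $\PP\dive F_n\to\PP\dive F$ in $L^6$ for a stress $F$, then $F\in\cA$.
\item[(S2)] If $(0,G)$ is admissible and $G^\lam\in\cA$ for all large $\lam$, then $\cT(0,G)\in\cA$.
\end{itemize}
It \emph{carries} a constant symmetric matrix $\Sigma$ if $g\Sigma\in\cA$ for every test function $g$ with $|g|\le1$. We denote by $\mu(\Sigma)$ half the difference between the extreme eigenvalues of $\Sigma$, and by $\mu(\cA)$ the supremum of $\mu(\Sigma)$ over the matrices carried by $\cA$.
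\end{defi}

For a stress $F_0$ we have $\|\PP\dive(F_0(\cdot/n))\|_{L^6}=O(n^{-\frac12})$. So by (S1),
\begin{equation}\label{far}
F+F_0(\cdot/n)\in\cA\text{ for all large }n\quad\Longrightarrow\quad F\in\cA.
\end{equation}
Let $e_\pm$ be orthonormal eigenvectors for the extreme eigenvalues of $\Sigma$. The orthonormal vectors $\xi=(e_++e_-)/\sqrt2$ and $b=(e_+-e_-)/\sqrt2$ satisfy
\begin{equation}\label{frame}
\Sigma\xi\in\mu b+\R\xi
\end{equation}
with $\mu=\mu(\Sigma)$. Whenever \eqref{frame} holds for orthonormal $\xi,b$ and a real $\mu$, the profile $G=F(x)-g(x)\sin(\xi\cdot y)\Sigma$ with $U=0$ generates the shear flow $V=\mu ge^{-\tau}\cos(\xi\cdot y)b$. Thus
\begin{equation}\label{shear}
\cT\bigl(0,F-g\sin(\xi\cdot y)\Sigma\bigr)=F+\tfrac14\mu^2g^2\,b\otimes b.
\end{equation}

The next lemma turns a nonlinear response into a linear one, by varying the thickness of thin layers. We write $|\cdot|$ for the operator norm.

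\begin{lemma}\label{straight}
Let $\cA$ be saturated. Let $D$ be a smooth curve of symmetric matrices on $[0,1]$, with $D(0)=0$ and $D(\cdot)e=0$ for a fixed unit vector $e$. Assume that $D(\phi)\in\cA$ for every test function $\phi$ with values in $[0,1]$. Then $\cA$ carries $D(1)/2\pi$, and $\mu(\cA)\ge|D(1)|/4\pi$.
\end{lemma}

\begin{proof}
Let $H$ be smooth and nondecreasing, equal to $0$ on $]-\infty,0]$ and to $1$ on $[1,\infty[$. For $|r|\le1$, let $\vartheta(r,\cdot)$ be the $2\pi$-periodic function equal to $H(\theta)H(4+r-\theta)$ for $\theta\in[0,2\pi]$. Only the length $2+r$ of its plateau depends on $r$.

Let $|g|\le1$, and let $\chi$ be a cut-off with values in $[0,1]$, equal to $1$ near $0$. Take $n$ so large that $\chi(\cdot/n)=1$ on the support of $g$, and set
\[
G=D\bigl(\chi(x/n)\,\vartheta(g(x),e\cdot y)\bigr).
\]
Then $G^\lam\in\cA$ and $\dive_yG=0$. By (S2), $\cA$ contains
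\[
\av G=\frac g{2\pi}D(1)+F_0(\cdot/n),\qquad F_0=\av{D(\chi\,\vartheta(0,\cdot))}.
\]
We conclude with \eqref{far}. The last assertion holds because $0$ is an eigenvalue of $D(1)$.
\end{proof}

\begin{lemma}\label{all}
If $\cA$ is saturated and $\mu(\cA)>16\pi$, then $\cA$ contains every stress.
\end{lemma}

\begin{proof}
Suppose that $\cA$ carries $\Sigma$, and let $\mu=\mu(\Sigma)$. By \eqref{shear} and Lemma \ref{straight}, it carries $\Sigma'=\mu^2b\otimes b/8\pi$, and $\mu(\Sigma')=\mu^2/16\pi$. Iterating from $\mu>16\pi$, we find carried matrices $t_nb_n\otimes b_n$ with $|b_n|=1$ and $t_n\to\infty$. Let $e$ be a limit point of $(b_n)$. By (S1), $g\,e\otimes e\in\cA$ for every test function $g$.

Let $d_1,\dots,d_6$ be the vectors $(e_i\pm e_j)/\sqrt2$, $i<j$, in a frame chosen so that none is parallel or orthogonal to $e$. We claim that, for $0\le m\le6$ and all test functions $g,g_1,\dots,g_m$,
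\[
g\,e\otimes e+\sum_{l\le m}g_l^2\,d_l\otimes d_l\in\cA.
\]
The case $m=0$ is known. Let $\xi$ be a unit vector orthogonal to $d_m$ in the plane spanned by $e$ and $d_m$. Then \eqref{frame} holds with $\Sigma=e\otimes e$, $b=d_m$ and some $\mu\ne0$. So \eqref{shear} and (S2) lead from $m-1$ to $m$.

The matrices $d_l\otimes d_l$ form a basis of the symmetric matrices, and their sum is $2\,\Id$. Let $F$ be a stress, and let $\chi$ be a test function equal to $1$ on its support. For large $\Gamma$, the stress $F+\Gamma\chi^2\Id=\chi^2(F+\Gamma\,\Id)$ has the form $\sum g_l^2\,d_l\otimes d_l$. Since $\PP\dive(\chi^2\Id)=0$, (S1) gives $F\in\cA$.
\end{proof}

\section{Proof of Theorems \ref{sharp} and \ref{bmo}}\label{ssharp}

\subsection{Main steps of the proof}
Let $\delta\in\,]0,1]$ and $0\le k\le N$. We define $\cA_k$ as the set of stresses $F$ with the following property. Whenever $(v,F)$ is good and $\e>0$, there are waves $h_0,\dots,h_k$, with amplitudes $\delta,a_1,\dots,a_k$ and frequencies $\lam_0>\dots>\lam_k>1/\e$, such that
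\[
v+\sum_{i\le k}h_i\in\cO\quad\text{and}\quad\cN\Bigl(v+\sum_{i\le k}h_i\Bigr)\le\cN(v)+\delta+\e.
\]
These sets increase with $k$, since a wave may be zero. They satisfy (S1) because $\cO$ is open, and (S2) by Proposition \ref{layer}. We estimate $\mu(\cA_k)$ by means of three lemmas, in which all constants are absolute.

\begin{lemma}\label{seed}
The set $\cA_0$ carries $c\delta^4\,b\otimes b$ for every unit vector $b$.
\end{lemma}

\begin{lemma}\label{weakwaves}
We have $\mu(\cA_{k+m})\ge c\,(a_{k+1}^2+\dots+a_{k+m}^2)^{\frac12}\mu(\cA_k)$.
\end{lemma}

\begin{lemma}\label{strongwave}
There is $a_*$ such that $\mu(\cA_k)\ge\min\bigl(60,e^{ca_k}\mu(\cA_{k-1})\bigr)$ if $a_k\ge a_*$.
\end{lemma}

\noindent{\bf End of the proof of Theorem \ref{sharp}.} One of the sums $\sum_{a_k\ge a_*}a_k$ and $\sum_{a_k<a_*}a_k^2$, over $k\ge1$, is at least $R/2$. In the first case we apply Lemma \ref{strongwave} at each index with $a_k\ge a_*$. In the second case, $\{1,\dots,N\}$ contains at least $cR-1$ disjoint intervals on each of which the factor in Lemma \ref{weakwaves} is at least $2$. In both cases Lemma \ref{seed} gives
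\[
\mu(\cA_N)\ge\min(60,c_1\delta^4e^{c_1R})
\]
for an absolute $c_1>0$. Choose $2\delta=e^{-c_1R/8}$. If $R$ is large, then $\mu(\cA_N)\ge60>16\pi$, so $\cA_N$ contains every stress by Lemma \ref{all}. Apply the definition of $\cA_N$ to the pair \eqref{start}, with $\e=\delta$. We obtain a family $u_0=h_0+\dots+h_N$ in $\cO$ with $\cN(u_0)\le2\delta$. This proves the theorem with $c=c_1/8$.\hfill$\square$

\subsection{Proof of Lemma \ref{seed}}
Take a unit vector $\xi\perp b$, and let $b'=(\xi+b)/\sqrt2$ and $\xi'=(\xi-b)/\sqrt2$. For a test function $g$, the profile $U=2g\cos(\xi'\cdot y)b'$ is steady, and $\cT(U,0)=g^2\,b'\otimes b'$. The norm of $\dot B^0_{\infty,1}$ controls that of $L^\infty$. So Proposition \ref{layer} gives an absolute $c_2$ such that
\begin{equation}\label{direct}
\|g^2\|_{\dot B^0_{\infty,1}}\le c_2\delta^2\quad\Longrightarrow\quad g^2\,b'\otimes b'\in\cA_0.
\end{equation}
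Let $0\le\phi\le1$, and let $\chi_n=\chi(\cdot/n)$ be a dilated cut-off equal to $1$ on the support of $\phi$. The function
\[
2\chi_n^2-\phi\sin(\lam\xi\cdot x)=\chi_n^2\bigl(2-\phi\sin(\lam\xi\cdot x)\bigr)
\]
is the square of a test function. For large $\lam$, its norm in $\dot B^0_{\infty,1}$ is bounded by an absolute constant. Indeed, the norm of $\chi_n^2$ is bounded by scaling. The Fourier transform of the oscillating term lies in a single dyadic block, up to an error tending to zero in $L^1$.

Let $\Sigma=2c_3\delta^2\,b'\otimes b'$ with $c_3$ small, so that \eqref{frame} holds with $\mu=c_3\delta^2$. By \eqref{direct}, the profile $G=(2\chi_n^2-\phi\sin(\xi\cdot y))\Sigma$ satisfies $G^\lam\in\cA_0$ for large $\lam$. By \eqref{shear} and \eqref{far}, $\frac14c_3^2\delta^4\phi^2\,b\otimes b\in\cA_0$. Lemma \ref{straight} concludes the proof.\hfill$\square$

\subsection{Proof of Lemma \ref{weakwaves}}
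We prove a more precise statement, which will also serve for Theorem \ref{bmo}.

\begin{prop}\label{riesz}
Assume that $\Sigma e_1\in\mu e_2+\R e_1$ in some orthonormal frame, with $\mu>0$. Let $a_1,\dots,a_m>0$ and $M=(\sum a_i^2)^{\frac12}$. There is $\kappa\in[0,\mu^2]$ such that the polynomial
\[
\Gamma(r)=\frac{\mu M}{8C_2}\,r+\kappa r^2
\]
has the following property. Let $\phi$ be a test function such that $(v,\Gamma(\phi)\,e_2\otimes e_2)$ is good. Let $\e>0$, and let $\chi:\R\to[0,1]$ be smooth with $\chi(x_3)=1$ on the support of $\phi$. Then there is a good pair $(v+h_1+\dots+h_m,g\Sigma)$, where $|g|\le|\phi|$, the $h_i$ are waves of frequencies $\lam_1>\dots>\lam_m>1/\e$, and
\[
|h_i|\le\lam_i\bigl(\tfrac12a_i\chi(x_3)+\e\bigr),\qquad\cN(v+h_1+\dots+h_m)\le\cN(v)+\e.
\]
\end{prop}

\begin{proof}
Let $\alpha_i=a_i/2C_2$ and $\theta_i=a_i/M$. We define numbers $\ell_i$, and real quadratic forms $q_i$ on the complex plane, by $\ell_0=0$, $q_0=0$ and
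\[
\ell_i=\ell_{i-1}+\tfrac12\mu\alpha_i\theta_i,\qquad q_i(Z)=\bigl\langle q_{i-1}\bigl(Z(1-\mathrm i\theta_i\sin y_1)\bigr)\bigr\rangle+\tfrac14\mu^2\theta_i^2(\re Z)^2.
\]
By induction,
\[
0\le q_i(Z)\le\tfrac14\mu^2|Z|^2\Bigl(\prod_{l\le i}(1+\theta_l^2)-1\Bigr),
\]
and the product is less than $3$ because $\sum\theta_l^2=1$. Set
\[
F_i(Z)=(\im Z)\,\Sigma+\bigl(\ell_i\re Z+q_i(Z)\bigr)\,e_2\otimes e_2.
\]
With $\kappa=q_m(\frac12)$ and $Z_m=\phi/2$, we have $F_m(Z_m)=\Gamma(\phi)\,e_2\otimes e_2$.

Suppose that $(v_i,F_i(Z_i))$ is good, where $Z_i$ is a complex test function with the same support as $\phi$. Apply Lemma \ref{silent} to $\psi^0=\alpha_i\sin y_1$ and to a ball containing this support. Multiply the resulting profile by $\chi(x_3)$, and call the product $U$. Let
\[
G=F_{i-1}\bigl(Z_i(1-\mathrm i\theta_i\sin y_1)\bigr).
\]
Then $-\PP_y\dive_yG=\mu\theta_i(\re Z_i)\cos y_1\,e_2$. On the support of $\phi$, the solution of \eqref{cell} is therefore the shear flow
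\[
V=e^{-\tau}(\alpha_i+\mu\theta_i\re Z_i)\cos y_1\,e_2.
\]
Elsewhere it is $e^{-\tau}U$. Expanding the square, we find
\[
\cT(U,G)=F_i(Z_i)+\tfrac12\av{U\otimes U},
\]
and $\PP\dive$ annihilates the last term. For any large $\lam_i$, Proposition \ref{layer} gives a good pair $(v_i+h_i,F_{i-1}(Z_{i-1}))$, where
\[
Z_{i-1}=Z_i\bigl(1-\mathrm i\theta_i\sin(\lam_ix_1)\bigr).
\]
It also gives the required bound on $h_i$, and $\cN(v_i+h_i)\le\cN(v_i)+\e/m$.

We perform this step for $i=m,\dots,1$. The final stress is $(\im Z_0)\Sigma$, and $|Z_0|\le\frac{\sqrt3}2|\phi|$.
\end{proof}

Now let $\Sigma$ be carried by $\cA_k$, with $\mu=\mu(\Sigma)>0$, and choose the frame by \eqref{frame}. Apply the proposition to $a_{k+1},\dots,a_{k+m}$, with $\chi=1$ and $\e$ small. If $0\le\phi\le1$, the remaining stress $g\Sigma$ belongs to $\cA_k$, so it can be replaced by waves of still higher frequencies. Hence $\Gamma(\phi)\,e_2\otimes e_2\in\cA_{k+m}$. Lemma \ref{straight} gives $\mu(\cA_{k+m})\ge\mu M/(32\pi C_2)$, which proves Lemma \ref{weakwaves}.\hfill$\square$

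\subsection{Proof of Lemma \ref{strongwave}}
Set $k_n=\vq-n\vp$. For $a>0$ and $\beta\ge0$, let $V_\beta=\nabla^\perp\psi$ be the periodic planar Navier-Stokes flow whose initial stream function is
\[
a\cos(\vp\cdot y)+2\cos(\vq\cdot y)+\beta\cos(k_1\cdot y).
\]
The unperturbed flow is $V_0(\tau)=e^{-\tau}V_0(0)$. Define
\[
D(\beta)=\int_0^\infty\av{V_\beta\otimes V_\beta-V_0\otimes V_0}\,d\tau.
\]

\begin{prop}\label{instab}
There is $c>0$ such that $|D(\beta)|\ge4\pi\min(60,e^{ca}\beta)$ for all large $a$ and all $\beta>0$.
\end{prop}

\begin{proof}
Let $\eta=|D(\beta)|$ and $V=V_\beta$. We may assume that $\eta\le240\pi$. All constants below are absolute.

\emph{An invariant cone.} The function $\psi$ is even, and its frequencies lie in $\Z\vp+\Z\vq$. So its Fourier coefficients $\psi_k=\psi_{-k}$ are real. Since
\[
|m\vp+n\vq|^2=\tfrac9{10}(m+n)^2+\tfrac1{10}(m-n)^2,
\]
the only lattice points on the unit circle are $\pm\vp$ and $\pm\vq$. The only nonzero ones inside it are $\pm k_1$. We have $|k_1|^2=\frac25$ and $|k_2|^2=\frac95$. Put
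\[
\zeta=(\Delta+1)\psi,\qquad z_n=\zeta_{k_n},\qquad A=\tfrac35\psi_\vp,\qquad B=\psi_\vq.
\]
Note that $z_0\equiv0$. Initially $A=\frac3{10}a$, $B=1$, $z_1=\frac3{10}\beta$ and $z_2=0$.

By the energy and enstrophy identities, the quantity
\[
Q=\av{|\nabla V|^2-|V|^2}=\sum_{|k|\ne0,1}\frac{\zeta_k^2}{1-|k|^{-2}}
\]
satisfies $\dot Q=-2Q-2\av{|(\Delta+1)V|^2}$. It is negative initially, hence for all times. So $z_1$ remains positive, and
\begin{equation}\label{cone}
\sum_{|k|>1}\zeta_k^2\le\tfrac43z_1^2,\qquad|\zeta_k|\le\sqrt{\tfrac23}\,z_1\le\tfrac56z_1\quad\text{for }|k|>1.
\end{equation}

\emph{The main modes.} The vorticity $\omega=\Delta\psi$ satisfies $\partial_\tau\omega-\Delta\omega+\nabla^\perp\psi\cdot\nabla\zeta=0$. With $\times$ denoting the planar determinant, this reads
\[
\dot\omega_k+|k|^2\omega_k=\sum_l(l\times k)\,\psi_l\,\zeta_{k-l}.
\]
For $|l|\ne1$ we have $|l||\psi_l|\le C|\zeta_l|$. By \eqref{cone}, for fixed $k$ these $l$ contribute $O(z_1^2)$. The terms $l=\pm\vq$ are $O(|B|z_1)$, and vanish for $k=\vq$. The terms $l=\pm\vp$ vanish for $k=\vp$, and add up to $A(z_{n-1}-z_{n+1})$ for $k=k_n$. Finally $\zeta_k=(1-|k|^{-2})\omega_k$. With $m=1+|B|+z_1$, we obtain
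\begin{align}
\dot A+A&=O\bigl((|B|+z_1)z_1\bigr),&\dot B+B&=A(z_1-z_{-1})+O(z_1^2),\label{AB}\\
\dot z_1&=\tfrac32Az_2+O(mz_1),&\dot z_2&=\tfrac49A(z_1-z_3)+O(mz_1).\label{zz}
\end{align}

\emph{Upper bounds in terms of $\eta$.} Integrating the energy and enstrophy identities gives
\[
\int_0^\infty\av{|V|^2}\,d\tau=\av{|V(0)|^2}-\tfrac12\av{|\nabla V(0)|^2}+\int_0^\infty\av{|\nabla\zeta|^2}\,d\tau.
\]
Subtract the same identity for $V_0$. The mode $k_1$ contributes positively to the initial terms, so
\begin{equation}\label{zl2}
\int_0^\infty z_1^2\,d\tau\le C\operatorname{tr}D(\beta)\le C\eta.
\end{equation}
Next, $\av{(V\cdot\vp)^2}\ge\frac{18}{25}B^2$, while $\av{(V_0\cdot\vp)^2}=\frac{18}{25}e^{-2\tau}$. Therefore $\int_0^\infty(B^2-e^{-2\tau})\,d\tau\le C\eta$. In particular $\|B\|_{L^2}\le C$, and
\begin{equation}\label{response}
\int_0^\infty e^{-\tau}(\dot B+B)\,d\tau=2\int_0^\infty e^{-\tau}(B-e^{-\tau})\,d\tau\le\int_0^\infty(B^2-e^{-2\tau})\,d\tau\le C\eta.
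\end{equation}
The first equation of \eqref{AB} and \eqref{zl2} now give
\begin{equation}\label{Aclose}
|A-\tfrac3{10}ae^{-\tau}|\le C\sqrt\eta.
\end{equation}
Insert the second equation of \eqref{AB} in \eqref{response}. By \eqref{cone}, $\frac16z_1\le z_1-z_{-1}\le2z_1$. Using \eqref{zl2} and \eqref{Aclose}, we get
\begin{equation}\label{upper}
a\int_0^\infty e^{-2\tau}z_1\,d\tau\le C\eta+C\sqrt\eta\int_0^\infty e^{-\tau}z_1\,d\tau\le C\eta.
\end{equation}

\emph{Exponential growth.} We now work on $[0,1]$. There $\int_0^1m^2\le C$, and $a/10\le A\le a$ for large $a$. By \eqref{cone} and \eqref{zz}, the ratio $r=z_2/z_1$ satisfies
\[
\dot r\ge A\bigl(\tfrac2{27}-\tfrac32r^2\bigr)-Cm.
\]
When $|r|\le\frac19$, this gives $\dot r\ge a/180-Cm\ge a/200-C'm^2/a$. Let $\tilde r=r+(C'/a)\int_0^\tau m^2$, so that $0\le\tilde r-r\le C/a$. For large $a$, the derivative of $\tilde r$ is at least $a/200$ whenever $|\tilde r|\le\frac1{10}$. As $\tilde r(0)=0$, it follows that $\tilde r\ge\min(\frac1{10},a\tau/200)$.

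By \eqref{zz}, $\dot z_1/z_1\ge\frac32A\tilde r-Cm$. Hence $z_1\ge c\beta e^{ca}$ on $[\frac12,1]$. Together with \eqref{upper}, this yields $\eta\ge c'a\beta e^{ca}$, which proves the proposition.
\end{proof}

Let $\Sigma$ be carried by $\cA_{k-1}$, with $\mu=\mu(\Sigma)>0$. Choose the frame so that the vectors of \eqref{frame} are $\xi=k_1/|k_1|$ and $b=\xi^\perp$. Set $a=a_k/2C_2-2$. Given $0\le\phi\le1$, let $U$ be the profile of Lemma \ref{silent} for $\psi^0=a\cos(\vp\cdot y)+2\cos(\vq\cdot y)$ and an open ball containing the support of $\phi$. Thus $|U|\le a_k/2$.

Let $G=-\phi\cos(k_1\cdot y)\Sigma$. The solution of \eqref{cell} is $V_{\mu\phi(x)}$ in the ball, and $e^{-\tau}U$ outside the support of $\phi$. So $(U,G)$ is admissible, and
\[
\cT(U,G)=D(\mu\phi)+\tfrac12\av{U\otimes U}.
\]
Since $G^\lam\in\cA_{k-1}$ and $\PP\dive\av{U\otimes U}=0$, Proposition \ref{layer} shows that $D(\mu\phi)\in\cA_k$. As $D(\cdot)e_3=0$, Lemma \ref{straight} and Proposition \ref{instab} give Lemma \ref{strongwave}.\hfill$\square$

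\subsection{Proof of Theorem \ref{bmo}}
Let $\cD$ be the set in the statement. The stresses $F$ for which $(0,F)$ is not good form a saturated set, by Proposition \ref{layer} and the openness of $\cO$. By \eqref{start} and Lemma \ref{all}, this set does not carry $120\,e_2\otimes e_2$. So there is a good pair $(0,g_1\,e_2\otimes e_2)$ with $|g_1|\le120$.

Fix smooth $2\pi$-periodic functions $\rho$ and $\tilde\rho$, supported in $]0,\pi[$ modulo $2\pi$. We require that $0\le\rho\le8$, that $\rho$ has mean $1$, that $0\le\tilde\rho\le1$, and that $\tilde\rho=1$ on the support of $\rho$. Let $M=300C_2$, and let $m\ge1$ and $\e>0$ be chosen later. We construct good pairs $(v_n,g_n\,b_n\otimes b_n)$, with $v_1=0$ and $b_n$ a horizontal unit vector, and powers of two $\nu_1<\nu_2<\cdots$, such that
\[
|g_n|\le\eta_n:=120\cdot2^{1-n},\qquad\chi_n(x_3):=\prod_{l<n}\tilde\rho(\nu_lx_3)=1\ \text{ on the support of }g_n.
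\]

Given the $n$-th pair, rotate the frame about $e_3$ so that $b_n=e_2$. Set
\[
\mu=\eta_n/32\le4,\qquad b_{n+1}=(e_1+e_2)/\sqrt2,\qquad\Sigma=2\mu\,b_{n+1}\otimes b_{n+1}.
\]
We use Proposition \ref{riesz} with $a_1=\dots=a_m=Mm^{-\frac12}$ and $\chi=\chi_n$. Here $\Gamma(r)=\frac{75}2\mu r+\kappa r^2$ with $0\le\kappa\le4\mu$. This is a diffeomorphism from $[-1,1]$ onto an interval containing $[-\eta_n,\eta_n]$. So $g_n=\Gamma(\phi)$, where $\phi$ has the same support as $g_n$ and $|\phi|\le1$. We obtain a good pair $(v_{n+1},g\Sigma)$ with $|g|\le|\phi|$. The difference $v_{n+1}-v_n$ is a group of $m$ waves, whose frequencies we take larger than $\nu_{n-1}$ when $n\ge2$.

The profile $G=g\,\rho(y_3)\Sigma$ satisfies $\dive_yG=0$ and $\cT(0,G)=g\Sigma$. By Proposition \ref{layer}, the pair $(v_{n+1},G^{\nu_n})$ is good for some $\nu_n$ larger than all the frequencies used so far. The function $g_{n+1}=2\mu g\,\rho(\nu_nx_3)$ has the required properties.

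Given a small $\delta$, choose $N$ so large that $g_{N+1}\,b_{N+1}\otimes b_{N+1}\in\cA_0$. By Lemma \ref{seed}, $N$ depends only on $\delta$. Adding a last wave $h_0$, of amplitude $\delta$ and higher frequency, we get $u_0=v_{N+1}+h_0\in\cO$ with
\[
\cN(u_0)\le\delta+(N+1)\e,\qquad\|u_0\|_{\dot B^{-1}_{\infty,q}}\le\delta+(Nm)^{\frac1q}(Mm^{-\frac12}+\e).
\]
Since $q>2$, the sum of these quantities is at most $\eta$ if we take $\delta$ small, then $m$ large, then $\e\le1/(Nm)$ small.

It remains to bound the norm in $BMO^{-1}=\dot F^{-1}_{\infty,2}$. By \cite{FJ,KT}, its square is equivalent to the supremum, over cubes $K$ of side $r$, of
\[
\frac1{|K|}\int_K\sum_{2^j\ge1/r}4^{-j}|\Delta_ju_0|^2\,dx.
\]
The $n$-th group contributes at most $M^2\chi_n^2+2m\e^2$ to the integrand. Let $n_0$ be the first group, if there is one, which contains a frequency at least $1/r$. Then $\nu_{n_0}\ge1/r$. For $n\ge n_0$, the function $\chi_n^2$ is bounded by
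\[
\prod_{n_0\le l<n}\mathbf 1_{[0,\pi]+2\pi\Z}(\nu_lx_3).
\]
This product has period $2\pi/\nu_{n_0}\le2\pi r$. Its mean is $2^{n_0-n}$, because its factors depend on distinct binary digits of $x_3/2\pi$. So the average of $\chi_n^2$ on $K$ is at most $C2^{n_0-n}$. Summing over $n$, we find
\[
\|u_0\|^2_{BMO^{-1}}\le C(M^2+Nm\e^2+\delta^2)\le C.
\]
Thus the family $u_0$ takes its values in $\cD$.\hfill$\square$

\section{Proof of Theorem \ref{blowup}}\label{sblow}

\subsection{Blow-up with a small force}
The rescaling below appears in \cite{LeiRen}. The removal of a background flow near the singularity is in the spirit of \cite{CCN}.

Replace the solution given by (B) by $\ell w(1+\ell^2(t-1),\ell x)$, with $\ell$ small. We still call it $w$, and call its force $g$. We have $\|g\|_{L^\infty}\le C\ell^3$ and $\|\Delta_jg\|_{L^\infty}\le C\min(2^{3j},\ell^3)$. So the restriction of $g$ to $0\le t\le2$ is $O(\ell^2)$ in $E\cap L^\infty$. Fix $\ell$ so that this norm is at most $\e/2$.

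Let $\Omega$ be an open ball containing the support of $w$, and let $\chi$ be a cut-off equal to $1$ on $\Omega$. If $z$ is divergence free, the field
\[
\mathcal Cz=\curl\Bigl(\chi(x)\int_0^1r\,z(rx)\times x\,dr\Bigr)
\]
is divergence free, has fixed compact support, and equals $z$ on $\Omega$.

Let $\tau>0$ tend to zero. Then $\NS_\tau w(0)-w(\tau)\to0$ in $W^{5,6}$. By universality there is $u_0\in\cD$, depending on $\tau$, such that $z(t)=\NS_tu_0-w(t)$ is defined on $[0,\tau]$ and $z(\tau)\to0$ in $W^{5,6}$. Let $\theta_1$ and $\theta_2$ be smooth functions of time which increase from $0$ to $1$, on $[2\tau,3\tau]$ and on $[\frac14,\frac12]$ respectively. The second is independent of $\tau$. Continue $z$ by the equation
\[
\partial_tz-\Delta z+\PP\dive(z\otimes z)=-(1-\theta_1)\PP\bigl(\dive(w\otimes z+z\otimes w)+g\bigr),
\]
which it already satisfies on $[0,\tau]$. Only the values of $w$ for $t\le3\tau$ occur here. A fixed point in the algebra $W^{5,6}$ shows that $z$ exists up to time $2$, and tends to zero in $C([\tau,2];W^{5,6})$. It is smooth with values in every $H^m$.

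Set $\rho=\theta_2\,\mathcal Cz$. On $[0,1[$, the field $u=w+z-\rho$ solves $(NS)$ with datum $u_0$ and force
\[
f=\theta_1g+(\theta_1-\theta_2)\dive(w\otimes z+z\otimes w)-(\partial_t-\Delta)\rho+\dive(\rho\otimes\rho-z\otimes\rho-\rho\otimes z).
\]
The second term vanishes for $t\ge\frac12$, so this formula defines a smooth function on $[0,2]\times\R^3$. It vanishes for $t\le2\tau$, and has fixed compact support in space. The difference $f-\theta_1g$ tends to zero uniformly. Because of its support, it also tends to zero in $E$. We multiply $f$ by a time cut-off equal to $1$ on $[0,1]$ and supported in $t<2$. For small $\tau$ the resulting force has the required size. Finally $u=w$ on $\Omega$ for $t\ge\frac12$, so $u$ blows up at $t=1$. This proves (a).

\subsection{Blow-up without force}
We show that the blow-up given by (H) is stable up to a finite codimension. We then reach it by means of the parameter in Definition \ref{universal}.

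Let $W$ be the fixed point of $\cM$. The map $\cM$ is smooth near $W$. Its differential $\mathcal L$ at $W$ is the sum of a rescaled heat flow, of norm at most $\ell^{\frac12}$ on $L^6$, and of a rescaled Duhamel term. The latter is compact. Indeed, at each time $t>0$ the linearized flow is bounded from $L^6$ to $W^{1,6}$, and multiplication by $\NS_tW\in L^6$ is compact from $W^{1,6}$ to $L^3$. The Duhamel integral converges in operator norm, since $\|\St(t)\PP\dive\|_{L^3\to L^6}\le Ct^{-\frac34}$.

The spectrum of $\mathcal L$ outside the disc of radius $\ell^{\frac12}$ thus consists of isolated eigenvalues of finite multiplicity. Choose a circle of radius $\varrho\in\,]\ell^{\frac12},1[$ which avoids them. Let $L^6_\sigma=Y_-\oplus Y_+$ be the associated splitting, with projections $\Pi_\pm$. The space $Y_+$ is finite dimensional, and $\mathcal L$ is invertible on it.

Write $\cM(W+z)=W+\mathcal Lz+\mathcal G(z)$. For small $y\in Y_-$, consider the Lyapunov-Perron equation
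\[
z_n=\mathcal L^ny+\sum_{0\le k<n}\mathcal L^{n-1-k}\Pi_-\mathcal G(z_k)-\sum_{k\ge n}\mathcal L^{n-1-k}\Pi_+\mathcal G(z_k),\qquad n\ge0.
\]
It is solved by contraction in a small ball for the norm $\sup_n\varrho^{-n}\|z_n\|_{L^6}$. The map $\gamma(y)=\Pi_+z_0$ is Lipschitz, $\gamma(0)=0$, and
\[
\cM^n(W+y+\gamma(y))=W+z_n\longrightarrow W.
\]
Any datum $v$ with $\cM^nv\to W$ blows up at time $1$, because
\[
\|\NS_{1-\ell^{2n}}v\|_{L^6}=\ell^{-\frac n2}\|\cM^nv\|_{L^6}.
\]
It therefore suffices to find in $\cD$ a zero of
\[
\Psi(v)=\Pi_+(\cM v-W)-\gamma\bigl(\Pi_-(\cM v-W)\bigr),
\]
which is defined and continuous wherever $\cM v$ is close to $W$.

For $s\in Y_+$ we have $\Psi(W+s)=\mathcal Ls+O(|s|^2)$. So on a closed Euclidean ball $\cP\subset Y_+$, centered at $0$ and of small radius $r$,
\[
|s-\mathcal L^{-1}\Psi(W+s)|\le r/2.
\]
Apply Definition \ref{universal} with $w_0(s)=W+s$ and $T=1-\ell^2$. It gives a continuous family $u_0(s)\in\cD$ such that $\cM u_0(s)$ is uniformly as close as we wish to $\cM(W+s)$. Then $s\mapsto s-\mathcal L^{-1}\Psi(u_0(s))$ is a continuous map from $\cP$ to itself. By Brouwer's theorem it has a fixed point, at which $\Psi(u_0(s))=0$. This proves (b).\hfill$\square$

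\end{document}
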